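\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Num}{\mathcal N}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\dv}{\,dv}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Toeplitz operators in the Berger--Coburn class]
{Structure and universality of Toeplitz operators\\ in the Berger--Coburn class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Berger and Coburn conjectured that a Toeplitz operator $T_g$ on the Fock space is bounded exactly when the heat transform $g^{(1/4)}$ is bounded. Both implications have turned out to be false, which leaves open what the bounded Toeplitz operators in their class actually are. We prove a theorem of Paley--Wiener type that describes them modulo compact operators. The infimum of the growth rates $e^{c|z|^2}$ of symbols representing an operator equals the infimum of those $c$ for which the operator essentially moves a point $a$ only to points $b$ with $|a-b|^2\le 2c(|a|^2+|b|^2)$. The Berger--Coburn class corresponds to $c=1/4$. We show that this class is universal: every bounded operator on a separable Hilbert space is a direct summand of a Toeplitz operator with an admissible symbol and the same norm. Up to unitary equivalence and compact perturbation, the bounded $T_g$ with $g^{(1/4)}\in C_0(\C^n)$, once conjectured to be compact, are precisely the operators $A\oplus0$ with $A$ arbitrary. We also find the critical growth rate for universality, prove a sharp composition rule modulo trace class, and identify the $C^*$-algebra generated by all bounded Toeplitz operators with admissible symbols.
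\end{abstract}
\maketitle

\section{Introduction and main results}
Fix $n\ge1$, write $v$ for Lebesgue measure on $\C^n$, and put $d\mu=(2\pi)^{-n}e^{-|z|^2/2}\dv$. The Fock space $F^2$ consists of the entire functions in $L^2(d\mu)$. It has the orthonormal basis $e_\alpha=z^\alpha/\sqrt{2^{|\alpha|}\alpha!}$ and the normalized reproducing kernels $k_a(z)=e^{z\cdot\bar a/2-|a|^2/4}$. Following Berger and Coburn \cite{BC94}, a symbol $g$ is called admissible when every $gk_a$ lies in $L^2(d\mu)$. Its heat transforms are
$$
 g^{(t)}(a)=(4\pi t)^{-n}\int_{\C^n}g(w)e^{-|w-a|^2/(4t)}\dv(w).
$$

Berger and Coburn proposed that the Toeplitz operator $T_g$ is bounded precisely when $g^{(1/4)}$ is \cite[\S6]{BC94}. Bauer, Coburn, and Isralowitz proposed in the same spirit that $T_g$ is compact precisely when $g^{(1/4)}\in C_0(\C^n)$ \cite[Conjecture~2]{BCI10}. Looi \cite{L26} found the first counterexample, and by \cite{L26,V26} all four implications fail.

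These counterexamples do not say which operators make up the class that the conjectures were meant to describe. For bounded symbols this is well understood. Xia \cite{Xia15} proved that the norm closure of such Toeplitz operators is a $C^*$-algebra. It consists of the operators that are continuous under Weyl translations \cite{Fulsche20}, or equivalently of the band-dominated operators \cite{Hagger21}. For unbounded symbols there are results on special families, such as radial symbols \cite{GV02} and exponentials of quadratic forms \cite{CHS19}. Coburn \cite{C01} found a bounded Toeplitz operator whose square is not Toeplitz, and Bauer \cite{B09} gave composition formulas on smaller symbol classes. A Fourier test for an individual operator to be exactly Toeplitz appears in \cite{LLZ26}. Our first theorem gives a geometric description of the whole class, and does so for every Gaussian growth rate.

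For $0<c<1/2$, let $\G_c$ be the set of measurable $g$ with $\int|g|e^{-c|z|^2}\dv<\infty$, and let $\G_c^\infty$ be the set of smooth $g$ with $|g(z)|\le Ce^{c|z|^2}$. An admissible symbol belongs to $\G_c$ for all $c>1/4$, and members of $\G_c^\infty$ are admissible when $c<1/4$. For $A\in\B(F^2)$ put
$$
 K_A(a,b)=\ip{Ak_a}{k_b}.
$$
If $g\in\G_c$ and $K_A(a,b)=\int gk_a\overline{k_b}\,d\mu$ for all $a,b$, we say that $T_g$ is bounded and write $T_g=A$. For admissible $g$ this is the usual notion; see the proof of \cite[Lemma~3.2]{V26}.

The description uses the cones
$$
 \Gamma_c=\bigl\{(a,b)\in\C^n\times\C^n:\ |a-b|^2\le 2c\,(|a|^2+|b|^2)\bigr\}.
$$
Call $A$ \emph{confined to} $\Gamma_c$ if $T_{\chi_Y}AT_{\chi_X}$ is compact for all Borel sets $X,Y\subset\C^n$ such that $X\times Y$ misses $\Gamma_c$. Call $A$ \emph{strongly confined to} $\Gamma_c$ if, for some $C,\eta>0$,
$$
 |K_A(a,b)|\le Ce^{-\eta(|a|^2+|b|^2)},\qquad (a,b)\notin\Gamma_c .
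$$
The second property implies the first. We write $S_1$ for the trace class.

\begin{theorem}\label{thm:cone}
Let $0<c<c'<1/2$, $\epsilon>0$, and $A\in\B(F^2)$.

\textup{(i)} If $g\in\G_c$ and $T_g$ is bounded, then $T_g$ is strongly confined to $\Gamma_{c'}$.

\textup{(ii)} If $A$ is confined to $\Gamma_c$, there is a $g\in\G^\infty_{c'}$ such that $T_g$ is bounded, $A-T_g$ is compact, and $\norm{A-T_g}<\epsilon$. If $A$ is strongly confined to $\Gamma_c$, we can arrange that $\norm{A-T_g}_{S_1}<\epsilon$.

\textup{(iii)} Consequently,
$$
 \inf\{c:\ A-T_g\text{ is compact for some }g\in\G_c\}
 =\inf\{c:\ A\text{ is confined to }\Gamma_c\}.
$$
If this number is less than $1/4$, then $A$ is a compact perturbation of a Toeplitz operator with an admissible symbol. If it exceeds $1/4$, or the two sets are empty, then $A$ is not even a norm limit of such operators.
\end{theorem}

The cone $\Gamma_{1/4}$ allows rotations by angles up to $\pi/3$ and dilations by factors up to $2+\sqrt3$. Our second theorem shows that this leaves room for all of operator theory. Below, $H$ is a separable infinite-dimensional Hilbert space, and the summand $0$ in $A\oplus0$ is infinite-dimensional.

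\begin{theorem}\label{thm:univ}
\textup{(i)} For every $A\in\B(H)$ there is a continuous symbol $g$ with $|g(z)|\le Ce^{|z|^2/5}$, hence admissible, such that $\norm{T_g}=\norm A$ and the restriction of $T_g$ to some reducing subspace is unitarily equivalent to $A$.

\textup{(ii)} For $A\in\B(H)$ the following are equivalent.
\begin{itemize}
\item[(a)] Some compact perturbation of $A$ is unitarily equivalent to a Toeplitz operator $T_g$ with $g$ admissible and $g^{(1/4)}\in C_0(\C^n)$.
\item[(b)] There is an orthonormal sequence $(f_k)$ with $\norm{Af_k}+\norm{A^*f_k}\to0$.
\end{itemize}
If \textup{(b)} holds and $\epsilon>0$, there are a unitary $U:H\to F^2$ and a $g\in\G^\infty_{1/5}$ with $g^{(1/4)}\in C_0(\C^n)$ and
$$
 \norm{UAU^*-T_g}_{S_1}+\norm{g^{(1/4)}}_\infty<\epsilon .
$$

\textup{(iii)} Put $c_n=\frac12\bigl(1-\operatorname{sech}\frac{\log2}{2n}\bigr)$. If $c_n<c<1/2$, then for every $A\in\B(H)$ some trace class perturbation of $A\oplus0$ is unitarily equivalent to $T_g$ with $g\in\G_c^\infty$. If $c<c_n$, there is an $A$ such that no compact perturbation of $A\oplus0$ is unitarily equivalent to $T_g$ with $g\in\G_c$.
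\end{theorem}

\begin{remark}
(i) Condition (b) holds for every operator of the form $A'\oplus0$. Thus the hypothesis $g^{(1/4)}\in C_0(\C^n)$, which was expected to force compactness, forces only that $0$ is a reducing essential eigenvalue.

(ii) The symbol in Theorem~\ref{thm:univ}(i) is given by an explicit series. It is defined for any matrix $(A_{jk})$ with bounded entries supported in $1/3\le j/k\le3$, and $T_g$ is bounded if and only if this matrix is. Every bounded operator has a matrix of this shape. A boundedness criterion for admissible symbols would therefore contain one for all such matrices.

(iii) We do not decide the borderline cases, namely the value $1/4$ in Theorem~\ref{thm:cone}(iii) and $c=c_n$ in Theorem~\ref{thm:univ}(iii).
\end{remark}

Our last theorem concerns products. Define $\Num e_\alpha=(|\alpha|+1)e_\alpha$.

\begin{theorem}\label{thm:alg}
\textup{(i)} Let $c',c'',c\in(0,1/2)$, and let $T_f$, $T_g$ be bounded with $f\in\G_{c'}$ and $g\in\G_{c''}$. If
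$$
 \arcsin\sqrt{c'}+\arcsin\sqrt{c''}<\arcsin\sqrt c,
$$
then $T_fT_g-T_h\in S_1$ for some $h\in\G_c^\infty$. If the opposite strict inequality holds, there are such $f$ and $g$ for which $T_fT_g-T_h$ is not compact for any $h\in\G_c$.

\textup{(ii)} The $C^*$-algebra generated by all bounded Toeplitz operators with admissible symbols is
$$
 \mathfrak A=\{A\in\B(F^2):\ s\mapsto\Num^{is}A\,\Num^{-is}\text{ is norm continuous on }\R\}.
$$
It is also generated by the bounded $T_g$ with $g\in\G_c^\infty$, for any fixed $c\in(0,1/2)$.
\end{theorem}

Here is an outline of the proofs. Up to a Gaussian factor, $K_A$ is an entire function of $2n$ variables. Boundedness of $A$ gives one growth estimate for it, and a symbol gives another. A Phragm\'en--Lindel\"of argument along complex conics interpolates between the two and produces the cone; Vemuri \cite{Vemuri08} used a related argument in one variable for Hardy's uncertainty principle. For the converse we cut the kernel off outside the cone, by an averaging device familiar from coarse geometry (cf.\ \cite{ST19}). We then restore holomorphy by H\"ormander's theorem, with the extremal function of the first part as the weight. Universality rests on the staircase form of an arbitrary operator \cite{PPW20}, whose blocks grow more slowly than the cone permits. The exact summand in Theorem~\ref{thm:univ}(i) is obtained by superposing complex Gaussians. Such symbols were used to isolate residue classes of monomials by Bauer and Le \cite{BL11}.

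\section{Kernels, cones, and a three lines theorem}

The constants $C$ and $\eta>0$ may change from line to line. Let $L_c>1$ solve $L_c+L_c^{-1}=2/(1-2c)$. Then
\begin{equation}\label{e:ratio}
 L_c^{-1}|a|\le|b|\le L_c|a|\qquad\text{on }\Gamma_c,
\end{equation}
and $(a,La)$ is interior to $\Gamma_c$ if $a\ne0$ and $L_c^{-1}<L<L_c$. Note that $L_{1/5}=3$ and $L_{c_n}^{2n}=2$. For $c<c'$, homogeneity and compactness give
\begin{equation}\label{e:dist}
 \operatorname{dist}\bigl((a,b),\Gamma_c\bigr)\ge\eta\,|(a,b)|,\qquad (a,b)\notin\Gamma_{c'}.
\end{equation}

Introduce the coordinates
$$
 \zeta=x+iy=\tfrac12\bigl(\bar a+b,\ i(\bar a-b)\bigr)\in\C^{2n},\qquad x,y\in\R^{2n}.
$$
We identify $w\in\C^n$ with $(\operatorname{Re}w,\operatorname{Im}w)\in\R^{2n}$. Then $x=(a+b)/2$, $|y|=|a-b|/2$, and $|\zeta|^2=(|a|^2+|b|^2)/2$. Hence
\begin{equation}\label{e:cone}
 \Gamma_c=\{|y|^2\le c|\zeta|^2\}=\{|x|^2-|y|^2\ge(1-2c)|\zeta|^2\}.
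\end{equation}
For $A\in\B(F^2)$, the function
$$
 G_A(\zeta)=e^{|\zeta|^2/2}K_A(a,b)
$$
is entire, determines $A$, and satisfies $|G_A|\le\norm A e^{|\zeta|^2/2}$. Since $(w\cdot\bar a+\bar w\cdot b)/2=w^\top\zeta$, the relation $A=T_g$ means that
\begin{equation}\label{e:laplace}
 G_A(\zeta)=(2\pi)^{-n}\int_{\R^{2n}}g(w)e^{-|w|^2/2+w^\top\zeta}\dv(w).
\end{equation}

\begin{lemma}\label{lem:three}
Let $G$ be entire on $\C^{2n}$, and let $\sigma>0$ and $0<t_1<t_2$. If
$$
 |G(x+iy)|\le C\exp\Bigl(\frac\sigma2\bigl(t|x|^2+t^{-1}|y|^2\bigr)\Bigr)
$$
holds everywhere for $t=t_1$ and $t=t_2$, then it holds for all $t\in[t_1,t_2]$.
\end{lemma}
\begin{proof}
Write $t_j=\tan s_j$ with $0<s_1<s_2<\pi/2$. Fix $p,q\in\R^{2n}$, and for $\tau=s+i\phi$ with $s_1\le s\le s_2$ put $\zeta(\tau)=p\cos\tau+iq\sin\tau$. Its real and imaginary parts are
$$
 x=\cos s\,(p\cosh\phi-q\sinh\phi),\qquad y=\sin s\,(q\cosh\phi-p\sinh\phi).
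$$
Therefore
$$
 |x|^2\tan s+|y|^2\cot s
 =\frac{\sin2s}2\bigl((|p|^2+|q|^2)\cosh2\phi-2p^\top q\sinh2\phi\bigr),
$$
which is a harmonic function $h(\tau)$. The subharmonic function $\log|G(\zeta(\tau))|-\sigma h(\tau)/2$ is at most $\log C$ on the edges of the strip and is bounded above by a multiple of $e^{2|\phi|}$ inside it. The strip has width less than $\pi/2$, so the Phragm\'en--Lindel\"of principle gives the bound $\log C$ throughout. Take $\phi=0$. For fixed $s$, the point $p\cos s+iq\sin s$ is an arbitrary point of $\C^{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}\textup{(i)}]
Put $A=T_g$, $\delta=1-2c$, and $\sigma=\sqrt{1-\delta^2}$. We have $-\delta|w|^2/2+w^\top x\le|x|^2/(2\delta)$, so \eqref{e:laplace} gives $|G_A(\zeta)|\le Ce^{|x|^2/(2\delta)}$. Consider $G=G_Ae^{-\delta\zeta^\top\zeta/2}$. The two bounds on $G_A$ are exactly the hypotheses of Lemma~\ref{lem:three} for $G$, with
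$$
 t_1=\frac{1-\delta}\sigma=\sqrt{\frac c{1-c}},\qquad t_2=\frac\sigma\delta>t_1 .
$$
Since $|K_A|=|G|\exp\bigl(-\frac\sigma2(t_1|x|^2+t_1^{-1}|y|^2)\bigr)$, the lemma yields
$$
 |K_A(a,b)|\le C\exp\Bigl(\frac{\sigma(t-t_1)}2\Bigl(|x|^2-\frac{|y|^2}{tt_1}\Bigr)\Bigr),\qquad t_1\le t\le t_2 .
$$
Choose $t\in(t_1,t_2]$ with $tt_1<c'/(1-c')$. Outside $\Gamma_{c'}$ we have $|y|^2>c'|x|^2/(1-c')$, and so the exponent is at most $-\eta|\zeta|^2$.
\end{proof}

\section{Cutoffs, the $\bar\partial$-equation, and the construction of symbols}

Let $dm=(2\pi)^{-n}\dv$ and $(\V f)(a)=\ip f{k_a}$. Then $\V:F^2\to L^2(dm)$ is an isometry, $T_{\chi_X}=\V^*\chi_X\V$, and $|\V k_a(w)|=e^{-|w-a|^2/4}$. The operator $\tilde A=\V A\V^*$ has the integral kernel $K_A$, and $\chi_X\V$ is compact when $X$ is bounded.

By polar decomposition, $\chi_Y\tilde A\chi_X$ is compact if and only if $T_{\chi_Y}^{1/2}AT_{\chi_X}^{1/2}$ is. This in turn is equivalent to compactness of $T_{\chi_Y}AT_{\chi_X}$, because $\sqrt t$ is a uniform limit on $[0,1]$ of polynomials without constant term. In particular, strong confinement implies confinement, since it makes $\chi_Y\tilde A\chi_X$ Hilbert--Schmidt.

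We say that $B\in\B(L^2(dm))$ is supported in a set $\Omega$ if $\chi_YB\chi_X=0$ whenever $X\times Y$ misses $\Omega$. For $j\ge0$, let $Q_j$ be multiplication by the indicator of the shell $Z_j=\{2^j\le|z|<2^{j+1}\}$.

\begin{lemma}\label{lem:cut}
Let $0<c<c'<1/2$.

\textup{(i)} If $B$ is supported in $\Gamma_c$, then $\V^*B\V$ is strongly confined to $\Gamma_{c'}$.

\textup{(ii)} If $A$ is confined to $\Gamma_c$, there is a $B$ supported in $\Gamma_{c'}$ such that $A-\V^*B\V$ is compact.
\end{lemma}
\begin{proof}
(i) Let $(a,b)\notin\Gamma_{c'}$. By \eqref{e:dist}, the balls $X$, $Y$ of radius $\eta|(a,b)|$ about $a$, $b$ satisfy $\chi_YB\chi_X=0$ for a suitable fixed $\eta$. Hence
$$
 |\ip{B\V k_a}{\V k_b}|\le\norm B\bigl(\norm{(1-\chi_X)\V k_a}+\norm{(1-\chi_Y)\V k_b}\bigr)
 \le Ce^{-\eta^2|(a,b)|^2/8}.
$$

(ii) Let $\omega(\rho)$ be the supremum of $\|\chi_Y\tilde A\chi_X\|$ over all $X,Y\subset\{|z|\ge\rho\}$ such that $X\times Y$ misses $\Gamma_c$. We claim that $\omega(\rho)\to0$. Otherwise there are bounded sets $X_i,Y_i$ of this kind with $\inf_i\|\chi_{Y_i}\tilde A\chi_{X_i}\|>0$. We can choose them so that each point of $X_i\cup Y_i$ has modulus more than $L_c$ times that of every point in the earlier sets. By \eqref{e:ratio}, $(\bigcup X_i)\times(\bigcup Y_i)$ misses $\Gamma_c$. The corresponding compression of $\tilde A$ is not compact, which is a contradiction.

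Choose an integer $r$ with $2^r\ge L_c$, so that $Z_k\times Z_j$ misses $\Gamma_c$ when $|j-k|>r$. Put
$$
 B'=\sum_{|j-k|\le r}Q_j\tilde AQ_k,\qquad D=\tilde A-B'.
$$
We show that $D$ is compact. The unit ball contributes only compact operators and will be ignored. Fix $N\ge2$. For $0\le s<N$, let $P_s$ be the sum of the $Q_j$ with $\lfloor j/r\rfloor\equiv s\pmod N$. The remaining indices form intervals of length at most $Nr$, and indices in different intervals differ by more than $r$. If $I_l$ is the sum of the $Q_j$ over the $l$th interval, then
$$
 (1-P_s)D(1-P_s)=\sum_lI_lDI_l+\sum_{l\ne l'}I_l\tilde AI_{l'} .
$$
The first sum is compact, because its blocks are compact and have norms tending to zero. In the second sum, the terms with $\min(l,l')<l_0$ add up to a compact operator. Any finite section with $l,l'\ge l_0$ is four times the average of $\chi_Y\tilde A\chi_X$ over all ways of distributing its intervals between $X$ and $Y$. Its norm is thus at most $4\omega(2^{l_0-1})$. So the second sum is compact as well. Finally,
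$$
 \Bigl\|\frac1N\sum_s\bigl(P_sD+DP_s-P_sDP_s\bigr)\Bigr\|\le\frac{3\norm D}N .
$$
Hence $D$ is within $3\norm D/N$ of a compact operator for every $N$.

Now partition $Z_0$ into finitely many Borel cells of small diameter, and partition $Z_j$ by their dilates. Then $B'$ is a sum of compact blocks $\chi_Y\tilde A\chi_X$, in which each cell occurs a bounded number of times. The blocks for which $X\times Y$ misses $\Gamma_c$ have norms tending to zero, so their sum is compact. Let $B$ be the sum of the other blocks. By \eqref{e:dist}, $B$ is supported in $\Gamma_{c'}$ if the cells are small enough.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $0<c<c'<1/2$, $\delta=1-2c$, and $\delta'=1-2c'$. The function
$$
 \Phi(\zeta)=\max_{\delta\le\kappa\le1}\Bigl(\frac\kappa2\bigl(|x|^2-|y|^2\bigr)+\sqrt{1-\kappa^2}\,|x||y|\Bigr)
$$
is plurisubharmonic. It satisfies $|\Phi|\le|\zeta|^2/2$, and $\Phi=|\zeta|^2/2$ on $\Gamma_c$. Moreover, for some $\beta>0$,
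\begin{equation}\label{e:Phi}
 \Phi(\zeta)\le\frac{|x|^2}{2\delta'}-\beta|\zeta|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $|x|^2-|y|^2=\operatorname{Re}\zeta^\top\zeta$. Also, $|x||y|$ is the maximum of $x^\top\Sigma y=\frac12\operatorname{Im}\zeta^\top\Sigma\zeta$ over the real symmetric orthogonal matrices $\Sigma$. Thus $\Phi$ is a continuous maximum of pluriharmonic functions. Since $(|x|^2-|y|^2)^2+4|x|^2|y|^2=|\zeta|^4$, Cauchy--Schwarz gives $|\Phi|\le|\zeta|^2/2$. On $\Gamma_c$ equality is attained at $\kappa=(|x|^2-|y|^2)/|\zeta|^2$, by \eqref{e:cone}.

The expression being maximized equals
$$
 \frac{|x|^2}{2\kappa}-\frac1{2\kappa}\bigl(\sqrt{1-\kappa^2}\,|x|-\kappa|y|\bigr)^2 .
$$
Hence $\Phi\le|x|^2/(2\delta)$, and $\Phi<0$ when $x=0\ne y$. So $\Phi<|x|^2/(2\delta')$ on the unit sphere, and \eqref{e:Phi} follows by homogeneity.
\end{proof}

We use H\"ormander's theorem in the following form \cite[Theorem~4.4.2]{Hormander90}. Let $\Psi$ be plurisubharmonic on $\C^{2n}$, and let $f$ be a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-2\Psi}<\infty$. Then $\bar\partial u=f$ has a solution with
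\begin{equation}\label{e:hormander}
 \int|u|^2e^{-2\Psi}(1+|\zeta|^2)^{-2}<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cone}\textup{(ii)} and \textup{(iii)}]
The operators $T_h$ with $h\in C_c^\infty(\C^n)$ are dense in $S_1$ (\cite[Theorem~9]{BC94}, \cite[Lemma~2.1]{V26}), and hence in the compact operators. So the error in (ii) can be made small once it is known to be compact or trace class. By Lemma~\ref{lem:cut}, it now suffices to show the following: if $A$ is strongly confined to $\Gamma_c$, then $A-T_g\in S_1$ for some $g\in\G_{c'}^\infty$.

Choose $c<\tilde c<c'$, and let $\Phi$ and $\beta$ come from Lemma~\ref{lem:weight} for the pair $\tilde c,c'$. Fix $\eta$ with $|G_A|\le Ce^{(1/2-\eta)|\zeta|^2}$ outside $\Gamma_c$. Let $\chi:\C^{2n}\to[0,1]$ be a smooth function with bounded gradient that is supported in $\Gamma_{\tilde c}$ and equals $1$ on $\Gamma_c\cap\{|\zeta|\ge1\}$. Take $0<\theta<\min(\eta,\beta,1)$ and put $\Psi=(1-\theta)\Phi$. Then
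\begin{equation}\label{e:Psi}
 \Psi\le\frac{1-\theta}2|\zeta|^2,\qquad \Psi\le\frac{|x|^2}{2\delta'}-\frac\beta2|\zeta|^2,
\end{equation}
with equality in the first estimate on $\Gamma_{\tilde c}$. Hence
$$
 |G_A\,\bar\partial\chi|\,e^{-\Psi}\le Ce^{(\theta/2-\eta)|\zeta|^2},
$$
and there is a solution of $\bar\partial u=G_A\bar\partial\chi$ satisfying \eqref{e:hormander}. The function $G=\chi G_A-u$ is entire.

We have $|\chi G_A|\le Ce^\Phi$. By \eqref{e:Phi}, \eqref{e:hormander}, and \eqref{e:Psi}, $G$ is square integrable against $e^{-|x|^2/\delta'+\beta|\zeta|^2/2}$. Likewise, $G_A-G=(1-\chi)G_A+u$ is square integrable against $e^{-(1-\theta/2)|\zeta|^2}$. The mean value inequality on unit balls now gives
\begin{equation}\label{e:pointwise}
 |G(\zeta)|\le Ce^{|x|^2/(2\delta')-\beta|\zeta|^2/8},\qquad
 |G_A(\zeta)-G(\zeta)|\le Ce^{(1/2-\theta/8)|\zeta|^2}.
\end{equation}
Thus $K=e^{-|\zeta|^2/2}(G_A-G)$ is integrable. Writing $(f\otimes f')h=\ip h{f'}f$, we obtain a trace class operator
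$$
 R=\iint K(a,b)\,k_b\otimes k_a\,dm(a)\,dm(b).
$$
The reproducing formula in each variable shows that $K_R=K$, and so $G=G_{A-R}$.

It remains to find the symbol. For $w\in\R^{2n}$, define
$$
 h(w)=(2\pi)^{-n}\int_{\R^{2n}}G(x+iy)e^{-w^\top(x+iy)}\,dy .
$$
By \eqref{e:pointwise} and Cauchy's theorem, $h$ is smooth and does not depend on $x$. The choice $x=\delta'w$ gives $|h(w)|\le Ce^{-\delta'|w|^2/2}$. Therefore $g=he^{|w|^2/2}$ belongs to $\G_{c'}^\infty$. By Fourier inversion, $G$ equals the right side of \eqref{e:laplace}, that is, $T_g=A-R$.

Part (iii) follows from (i) and (ii), because confinement to a given cone is preserved by compact perturbations and by norm limits.
\end{proof}

\section{Staircase matrices and direct summands}

The next lemma is known; see \cite{PPW20}.

\begin{lemma}\label{lem:stair}
Let $A\in\B(H)$.

\textup{(i)} There is an orthonormal basis $(f_k)_{k\ge1}$ such that $\ip{Af_k}{f_j}=0$ unless $1/3\le j/k\le3$.

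\textup{(ii)} There is a decomposition $H=\bigoplus_{m\ge1}H_m$ with $\dim H_m\le2^m$ such that $AH_m\perp H_l$ when $|m-l|>1$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis $(h_k)$. For (i), start with $f_1=h_1$. At step $k$, adjoin by Gram--Schmidt the vectors $Af_k$, $A^*f_k$, and then the first $h_i$ not yet in the span, skipping any vector that is already in the span. Then $Af_k$ and $A^*f_k$ lie in the span of $f_1,\dots,f_{3k}$. For (ii), put $H_1=\C h_1$. Let $H_{m+1}$ be the orthogonal complement of $H_1\oplus\dots\oplus H_m$ in its sum with $AH_m+A^*H_m+\C h_{m+1}$. Then $\dim H_{m+1}\le2\dim H_m+1$, so $\dim H_m\le2^m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}\textup{(i)}]
We may take $n=1$, since a symbol depending only on $z_1$ gives the operator $T_g\otimes I$. Identify the vector $f_k$ of Lemma~\ref{lem:stair}(i) with $e_{16k}$. Then $A$ has a matrix $(A_{jk})$ indexed by $j,k\in16\N$ and supported in $1/3\le j/k\le3$.

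Write $r=|z|^2/2$. For integers $d,l\ge0$ and $\operatorname{Re}(1/\xi)>0$, polar coordinates give
\begin{equation}\label{e:moment}
 \int_\C(z/\sqrt2)^de^{(1-1/\xi)r}\,e_l\,\overline{e_{l+d}}\,d\mu=\sqrt{\frac{(l+d)!}{l!}}\;\xi^{l+d+1},
\end{equation}
and the integral vanishes if $e_{l+d}$ is replaced by any other basis vector. Let $\varphi(\theta)=\frac8\pi\max(0,1-8|\theta|/\pi)$ and
$$
 w(m)=\int\varphi(\theta)e^{im\theta}\,d\theta=\Bigl(\frac{\sin(\pi m/16)}{\pi m/16}\Bigr)^2 .
$$
Then $w(0)=1$, $w$ vanishes at the other multiples of $16$, and $w$ sums to $1$ over each residue class modulo $16$. For $1\le k\le j\le3k$, put $d=j-k$, $L=\sqrt{j/k}$, and $\xi=e^{i\theta}/L$, and define
$$
 g_{jk}(z)=\sqrt{\frac{k!}{j!}}\,(z/\sqrt2)^d\int\varphi(\theta)\,\xi^{-j-1}e^{(1-1/\xi)r}\,d\theta,
 \qquad g_{kj}=\overline{g_{jk}} .
$$
(The function $g_{kk}$ is real.) The required symbol is $g=\sum A_{jk}g_{jk}$.

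We first estimate this series. Stirling's formula gives $\sqrt{k!/j!}\,L^j\le C(e/k)^{d/2}$. Since $\varphi''$ is a finite measure, two integrations by parts against $e^{-i(j+1)\theta}$ yield
$$
 |g_{jk}(z)|\le C\,\frac{(1+r)^2}{k^2}\Bigl(\frac{er}k\Bigr)^{d/2}e^{r(1-L\cos(\pi/8))}.
$$
From $(er/k)^k\le e^r$ we get $(er/k)^{d/2}\le e^{r(L^2-1)/2}$. Also, for $1\le L\le\sqrt3$,
$$
 \frac{L^2+1}2-L\cos\frac\pi8\le\gamma:=2-\sqrt3\cos\frac\pi8<\frac25 .
$$
There are $O((1+r)^2)$ terms with $k\le4er$, and each is at most $C(1+r)^2e^{\gamma r}$. A term with $k>4er$ is at most $C(1+r)^2k^{-2}2^{-d}e^{\gamma r}$. Hence the series converges locally uniformly, and
\begin{equation}\label{e:sum}
 \sum|g_{jk}(z)|\le C(1+r)^4e^{\gamma r}\le Ce^{|z|^2/5}.
\end{equation}

We next compute the matrix. For $m\in\mathbb Z$ and $j\ge\max(1,-m)$, let $u_m(j)^2=(j+m)!/(j!\,j^m)$. This equals $\prod_{i=1}^m(1+i/j)$ if $m\ge0$, and $\prod_{i=0}^{-m-1}(1-i/j)^{-1}$ if $m<0$. So $u_m$ is nonincreasing in $j$. For $j\ge k$, \eqref{e:moment} gives $\ip{g_{jk}e_{k+m}}{e_{j+m}}=w(m)u_m(j)/u_m(k)$. Thus, for either order of $j$ and $k$,
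$$
 \ip{g_{jk}e_{k+m}}{e_{j+m}}=w(m)\exp\bigl(-|\log u_m(j)-\log u_m(k)|\bigr),
$$
and all other matrix entries of $g_{jk}$ vanish.

Let $T_m$ be the matrix whose entry at $(j+m,k+m)$ is $A_{jk}$ times this exponential, for $j,k\in16\N$ with $j,k\ge-m$. Since
$$
 e^{-|s-s'|}=\frac1\pi\int_\R\frac{e^{i\omega(s-s')}}{1+\omega^2}\,d\omega,
$$
$T_m$ is an average of diagonal unitary conjugates of a shifted compression of $A$. So $\norm{T_m}\le\norm A$. Each $T_m$ acts within the span of the $e_l$ with $l\equiv m\pmod{16}$. Hence these sixteen subspaces reduce $T=\sum_mw(m)T_m$, and $\norm T\le\norm A$. On the class $l\equiv0$ we have $T=T_0$, which is $0$ on $e_0$ and $A$ on the span of the $e_{16k}$, $k\ge1$. By \eqref{e:sum} and dominated convergence, $\ip{ge_l}{e_{l'}}=\ip{Te_l}{e_{l'}}$ for all $l,l'$. Expanding the kernels $k_a$ in monomials, we conclude that $T_g=T$.
\end{proof}

\section{Sparse kernels and the endpoint heat transform}

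Let $W_af(z)=k_a(z)f(z-a)$, and let $E_\lambda e_\alpha=\lambda^{|\alpha|}e_\alpha$. For admissible $g$ with $T_g$ bounded, Berger and Coburn \cite[Theorem~10]{BC94} proved that
\begin{equation}\label{e:BC}
 g^{(t)}(z)=(2t)^{-n}\Tr(T_gW_zE_\lambda W_z^*),\qquad\lambda=1-\frac1{2t},\quad\frac14<t\le\frac12 .
\end{equation}
We also use two facts from \cite[\S2 and Lemma~3.1]{V26}. For admissible $g$, the function $g^{(1/4)}$ is continuous and is the pointwise limit of $g^{(t)}$ as $t\downarrow1/4$. For $R\in S_1$, we have $\Tr(RW_zE_\lambda W_z^*)\to\Tr(RW_zE_{-1}W_z^*)$ as $\lambda\downarrow-1$. A direct computation shows that, for $-1\le\lambda\le0$,
\begin{equation}\label{e:mid}
 |\ip{W_zE_\lambda W_z^*k_b}{k_a}|
 =e^{-\frac{1-\lambda}2|z-\frac{a+b}2|^2-\frac{1+\lambda}8|a-b|^2}
 \le e^{-\frac12|z-\frac{a+b}2|^2}.
\end{equation}

\begin{proposition}\label{prop:embed}
Let $A\in\B(H)$, $\epsilon>0$, and $0<c<1/2$.

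\textup{(i)} If $L_c^{2n}>2$, there are an isometry $V:H\to F^2$ and a $g\in\G_c^\infty$ with $\norm{VAV^*-T_g}_{S_1}<\epsilon$.

\textup{(ii)} If $L_c^{2n}>8$ and $c<1/4$, we can also arrange that $g^{(1/4)}\in C_0(\C^n)$ and $\norm{g^{(1/4)}}_\infty<\epsilon$.
\end{proposition}
\begin{proof}
We may assume that $\norm A\le1$ and $\epsilon<1$, and it is enough to prove the estimates with $C\epsilon$ in place of $\epsilon$. Take the spaces $H_m$ from Lemma~\ref{lem:stair}(ii). Choose $L$ and $c'<c''<c$ such that $L<L_{c'}$, with $L^{2n}>2$ in case (i) and $L^{2n}>8$ in case (ii). Let $N\ge1/\epsilon$ be an integer, and let $s\ge1$ and $\rho$ be large numbers, to be chosen in this order.

Fix a unit vector $u\in\C^n$. For $m=1,2,\dots$ we select, one at a time, $Nm\dim H_m$ points of level $m$ in the ball with center $\rho L^mu$ and radius $\rho L^m/m$. There are at most $\nu_m=Nm2^{m+1}$ points of level at most $m$. A new point $a$ of level $m$ must satisfy $|a-b|\ge sm$ for all earlier points $b$. In case (ii) we also require
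$$
 |a+b-b'-b''|\ge1,\qquad|2a-b'-b''|\ge1
$$
for all earlier $b,b',b''$. These conditions exclude volumes at most $C\nu_m(sm)^{2n}$ and $C\nu_m^3$, respectively. The ball has volume comparable to $(\rho L^m/m)^{2n}$, so the selection is possible for every $m$ once $\rho$ is large. Call the resulting set $\Lambda$. In case (ii), the midpoints of distinct unordered pairs from $\Lambda$, with repetition allowed, are at least $1/2$ apart.

Choose an orthonormal basis in each $H_m$. Assign to each of its vectors $f$ a set $\Lambda(f)$ of $Nm$ points of level $m$, these sets being disjoint, and put
$$
 V_0f=(Nm)^{-1/2}\sum_{a\in\Lambda(f)}k_a .
$$
The off-diagonal entries of the Gram matrix of $(k_a)_{a\in\Lambda}$ have absolute sum at most $2\sum_m\nu_m^2e^{-s^2m^2/4}$, which is less than $\epsilon$ for large $s$. Hence $\norm{V_0^*V_0-I}_{S_1}<\epsilon$. The isometry $V=V_0(V_0^*V_0)^{-1/2}$ then satisfies $\norm{V-V_0}_{S_1}<\epsilon$, and $A_0=V_0AV_0^*$ satisfies $\norm{VAV^*-A_0}_{S_1}<3\epsilon$.

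We have
$$
 A_0=\sum_{a,b\in\Lambda}B_{ba}\,k_b\otimes k_a,
$$
where the finite sections converge strongly. If $a$ and $b$ have levels $m$ and $l$, then $|B_{ba}|\le1/(N\sqrt{ml})$, and $B_{ba}=0$ unless $|m-l|\le1$. As $L<L_{c'}$, all but finitely many pairs with $B_{ba}\ne0$ lie in $\Gamma_{c'}$. Since $\Lambda$ is separated and
$$
 |K_{A_0}(z,w)|\le\sum_{B_{ba}\ne0}e^{-(|z-a|^2+|w-b|^2)/4},
$$
\eqref{e:dist} shows that $A_0$ is strongly confined to $\Gamma_{c''}$. By Theorem~\ref{thm:cone}(ii), $T_g=A_0+R$ for some $g\in\G_c^\infty$ and some $R$ with $\norm R_{S_1}<\epsilon$. This proves (i).

In case (ii), $g$ is admissible. Insert $T_g=A_0+R$ in \eqref{e:BC}, apply \eqref{e:mid}, and let $t\downarrow1/4$. The result is
$$
 |g^{(1/4)}(z)|\le2^n\sum_{a,b}|B_{ba}|\,e^{-\frac12|z-\frac{a+b}2|^2}+2^n|\Tr(RW_zE_{-1}W_z^*)| .
$$
The midpoints are separated, and each comes from at most two ordered pairs. Thus the first term is at most $C/N$. It tends to zero at infinity because the coefficients do. The second term is at most $2^n\epsilon$. It also tends to zero, since $W_zE_{-1}W_z^*\to0$ weakly by \eqref{e:mid}.
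\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}\textup{(ii)}]
Assume (b), and pass to a subsequence with $\sum(\norm{Af_k}+\norm{A^*f_k})<\epsilon/3$. Let $P$ project onto its closed span, and put $A'=(I-P)A(I-P)$. Then $\norm{A-A'}_{S_1}<\epsilon/3$. Since $A'$ has an infinite-dimensional zero summand, $VA'V^*$ is unitarily equivalent to $A'$ for every isometry $V:H\to F^2$. As $L_{1/5}^{2n}\ge9$, Proposition~\ref{prop:embed}(ii) gives (a) together with the last assertion.

Conversely, let $T=T_g$ be bounded, with $g$ admissible and $g^{(1/4)}\in C_0(\C^n)$. For real $\zeta$, \eqref{e:laplace} and the semigroup property give
$$
 G_T(\zeta)=e^{\zeta^\top\zeta/2}\,\pi^{-n}\int_{\R^{2n}}g^{(1/4)}(w)e^{-(w-\zeta)^\top(w-\zeta)}\dv(w).
$$
Both sides are entire, so this holds for all $\zeta$. Hence
$$
 |K_T(a,b)|=\pi^{-n}\Bigl|\int_{\R^{2n}}g^{(1/4)}(w)e^{-|w-x|^2+2iw^\top y}\dv(w)\Bigr| .
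$$
By Plancherel's theorem, $\psi(x)=\int|K_T|^2\,dy$ is a constant multiple of the convolution of $|g^{(1/4)}|^2$ with a Gaussian. So $\psi\in C_0$. By Theorem~\ref{thm:cone}(i), $K_T$ is square integrable outside $\Gamma_{1/3}$. Inside that cone, $|x|\le L_{1/3}\min(|a|,|b|)$. Therefore
$$
 \int_{|a|\le\rho}\bigl(\norm{Tk_a}^2+\norm{T^*k_a}^2\bigr)\,dm(a)
 \le C+C\int_{|x|\le L_{1/3}\rho}\psi(x)\,dx=o(\rho^{2n}).
$$
It follows that $\norm{Tk_{a_j}}+\norm{T^*k_{a_j}}\to0$ along some sequence $a_j\to\infty$. Since $k_{a_j}\to0$ weakly, the same holds for every compact perturbation of $T$. Gram--Schmidt orthonormalization of a sufficiently sparse subsequence gives (b).
\end{proof}

\section{The critical growth rate}

Let $\Pi_\rho$ be the orthogonal projection onto the polynomials of degree at most $\rho^2/2$. Its rank is $O(\rho^{2n})$. Under the probability measure $|e_\alpha|^2d\mu$, the variable $|z|^2/2$ has the Gamma distribution with mean and variance $|\alpha|+n$. Moreover, the functions $\V e_\alpha$ remain mutually orthogonal when each is multiplied by a radial function.

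\begin{lemma}\label{lem:degree}
If $T$ is confined to $\Gamma_c$ and $L>L_c$, then $\norm{(I-\Pi_{L\rho})T\Pi_\rho}\to0$ as $\rho\to\infty$.
\end{lemma}
\begin{proof}
Choose $c'>c$ and $\kappa>1$ with $\kappa^2L_{c'}<L$. The assertion is clear for compact operators. By Lemma~\ref{lem:cut}(ii), we may therefore take $T=\V^*B\V$ with $B$ supported in $\Gamma_{c'}$. The remarks above and Chebyshev's inequality give
$$
 \norm{\chi_{\{|z|>\kappa\rho\}}\V\Pi_\rho}\to0,\qquad
 \norm{\chi_{\{|z|<L\rho/\kappa\}}\V(I-\Pi_{L\rho})}\to0 .
$$
It remains to note that $\chi_{\{|z|\ge L\rho/\kappa\}}B\chi_{\{|z|\le\kappa\rho\}}=0$ by \eqref{e:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}\textup{(iii)}]
For $c>c_n$, apply Proposition~\ref{prop:embed}(i) to $A\oplus0$. Now let $c<c_n$. Choose $L>L_c$ with $L^{2n}<2$, and an integer $r\ge1$ with $2^r>L^{2n(r+4)}$.

Let $\mathcal W$ be the set of all initial segments, including the empty one, of the $2^r$ words $2\,1\,j_1\cdots j_r\,2$ with $j_i\in\{1,2\}$. We call these $2^r$ words leaves. Put $H=\bigoplus_{w\in\mathcal W}H_w$, where each $H_w$ is a copy of $\ell^2$, and write $f_w$ for the copy of $f\in\ell^2$ in $H_w$. Let $Y$ be a unitary from the sum of the leaf spaces onto $H_\emptyset$. For $j=1,2$, define $D_jf_w=f_{wj}$ if $wj\in\mathcal W$ and $D_jf_w=0$ otherwise, with two exceptions: $D_2f_\emptyset=3f_2$, and $D_1=3Y$ on the leaf spaces. Set $A_j=D_j+D_j^*$ and $A=A_1+iA_2$.

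The operator $A_2$ has spectrum $\{\pm3\}$ on $H_\emptyset\oplus H_2$, and $A_1$ has spectrum $\{\pm3\}$ on the sum of $H_\emptyset$ and the leaf spaces. On the orthogonal complements they are direct sums of adjacency operators of paths of bounded length, and so have finite spectrum in $(-2,2)$. Multiplying the two spectral projections, we see that the projection $Q$ onto $H_\emptyset$ is a polynomial in $A_1,A_2$. We can choose this polynomial without constant term. Let $d$ be its degree.

If $wj\in\mathcal W$, then $A_jf_w$ is a nonzero multiple of $f_{wj}$ plus a multiple of the copy of $f$ at the parent of $w$. By induction, $f_\emptyset\mapsto f_w$ is implemented by a polynomial of degree at most $|w|$. For a leaf $w$ we have $A_1f_w=3Yf_w$. This gives $2^r$ polynomials of degree at most $r+4$ that map $H_\emptyset$ isometrically into itself, with mutually orthogonal ranges. Take all products of $m$ of them and multiply on the right by $Q$. We obtain $2^{rm}$ polynomials $s_i$ in $A,A^*$, of degree at most $k=m(r+4)+d$, with
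$$
 s_i^*s_{i'}=\delta_{ii'}Q,\qquad Qs_i=s_i .
$$
The same relations hold for $A\oplus0$.

Suppose that $A\oplus0$ is unitarily equivalent to a compact perturbation $T$ of $T_g$ with $g\in\G_c$, and transfer $Q$ and the $s_i$ to $F^2$. Theorem~\ref{thm:cone}(i) and Lemma~\ref{lem:degree}, applied to $T$ and $T^*$, give $\norm{(I-\Pi_{L^k\rho})s_i\Pi_\rho}\to0$.

Let $\nu(\rho)$ be the largest dimension of a subspace $X\subset\operatorname{ran}\Pi_\rho$ on which $\norm{Qf}\ge\norm f/2$. Then $1\le\nu(\rho)\le C\rho^{2n}$ for large $\rho$. For $f_i\in X$, the vector $h=\sum_is_if_i$ satisfies
$$
 \norm h^2\ge\frac14\sum_i\norm{f_i}^2,\qquad Qh=h,\qquad
 \norm{(I-\Pi_{L^k\rho})h}\le o(1)\norm h,
$$
uniformly as $\rho\to\infty$ with $m$ fixed. The vectors $\Pi_{L^k\rho}h$ therefore show that $\nu(L^k\rho)\ge2^{rm}\nu(\rho)$ for all large $\rho$. Iterating, we get $2^{rm}\le L^{2nk}$. Letting $m\to\infty$ gives $2^r\le L^{2n(r+4)}$, contrary to the choice of $r$.
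\end{proof}

\section{Products and the generated algebra}

\begin{proof}[Proof of Theorem~\ref{thm:alg}\textup{(i)}]
For $a\ne0$, the function $t\mapsto\sqrt2\,e^{-t|a|^2}a$ is a unit vector in $L^2((0,\infty);\R^{2n})$. The inner product of two such vectors is $2\operatorname{Re}(a\cdot\bar b)/(|a|^2+|b|^2)$. Thus $(a,b)\in\Gamma_c$ exactly when the angle between them is at most $\arccos(1-2c)=2\arcsin\sqrt c$, and these angles obey the triangle inequality.

Enlarge $c'$ and $c''$ slightly, keeping the hypothesis. By Theorem~\ref{thm:cone}(i), $T_f$ and $T_g$ are then strongly confined to $\Gamma_{c'}$ and $\Gamma_{c''}$. Define $\tilde c<c$ by $\arcsin\sqrt{\tilde c}=\arcsin\sqrt{c'}+\arcsin\sqrt{c''}$, and write
$$
 K_{T_fT_g}(a,b)=\int K_{T_g}(a,z)K_{T_f}(z,b)\,dm(z).
$$
If $(a,b)\notin\Gamma_{\tilde c}$, then for each $z$ at least one of the pairs $(a,z)$, $(z,b)$ lies outside its cone. If the other lies inside, its two entries have comparable moduli by \eqref{e:ratio}. In every case the integrand is at most $Ce^{-\eta(|a|^2+|b|^2+|z|^2)}$. So $T_fT_g$ is strongly confined to $\Gamma_{\tilde c}$, and Theorem~\ref{thm:cone}(ii) applies.

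For sharpness, let $\lambda=e^{i\theta}$ with $0<\theta<\pi/2$. By \eqref{e:moment}, $E_\lambda$ has the symbol $\lambda^{-n}e^{(1-1/\lambda)|z|^2/2}$, which lies in $\G_{c'}$ if $\theta<2\arcsin\sqrt{c'}$. Under the opposite strict inequality, we can therefore choose $f$ and $g$ so that $T_fT_g=E_\lambda$ with $\lambda=e^{i\theta}$ and $2\arcsin\sqrt c<\theta<\pi$. Then $K_{E_\lambda}(a,\bar\lambda a)=1$ for all $a$. By Theorem~\ref{thm:cone}(i), the kernel of a compact perturbation of $T_h$ with $h\in\G_c$ tends to zero along these pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}\textup{(ii)}]
Clearly $\mathfrak A$ is a $C^*$-algebra containing the compact operators. Call $B$ banded if $B=\sum_{|j-k|\le r}Q_jBQ_k$ for some $r$. We first show that $\mathfrak A$ is the closure of the set of compact perturbations of the operators $\V^*B\V$ with $B$ banded.

Put $\psi(z)=\log(1+|z|^2/2)$. The properties of the functions $\V e_\alpha$ noted before Lemma~\ref{lem:degree}, together with $\log^2t\le t+1/t$, give
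\begin{equation}\label{e:intertwine}
 \norm{e^{is\psi}\V-\V\Num^{is}}^2
 \le s^2\sup_\alpha\int\log^2\Bigl(\frac{1+|z|^2/2}{1+|\alpha|}\Bigr)|e_\alpha|^2\,d\mu\le Cs^2 .
\end{equation}
The function $\psi-j\log4$ is bounded on $Z_j$, uniformly in $j$. Hence $s\mapsto e^{is\psi}Be^{-is\psi}$ is norm continuous for banded $B$, and $\V^*B\V\in\mathfrak A$ by \eqref{e:intertwine}. Conversely, if $A\in\mathfrak A$, then $s\mapsto e^{is\psi}\tilde Ae^{-is\psi}$ is norm continuous, and its Fej\'er means converge in norm to $\tilde A$. Each mean is supported in a set on which $|\psi(a)-\psi(b)|$ is bounded. It is thus banded, apart from a compact contribution of the unit ball. This proves the claim. By Theorem~\ref{thm:cone}(i) and Lemma~\ref{lem:cut}(ii), $\mathfrak A$ contains every bounded $T_g$ with $g\in\bigcup_{c<1/2}\G_c$.

Fix $c$, and let $\mathfrak D$ be the $C^*$-algebra generated by the bounded $T_g$ with $g\in\G_c^\infty$. It remains to prove that $\mathfrak A\subset\mathfrak D$; the case $c=1/5$ then covers admissible symbols. By Theorem~\ref{thm:cone}(ii), $\mathfrak D$ contains all operators confined to $\Gamma_{c/2}$, and in particular all compact operators.

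For a real linear symplectic map $M$ of $\C^n$, let $U_M$ be a metaplectic unitary with $U_MW_aU_M^*=W_{Ma}$. It is unique up to a phase, and $U_Mk_0$ is a Gaussian \cite[Chapter~4]{Folland89}. Hence
\begin{equation}\label{e:meta}
 |\V U_Mk_a(w)|\le Ce^{-\eta|w-Ma|^2}.
\end{equation}
If $M$ is near the identity, its graph lies in $\Gamma_{c/4}$, so $U_M$ is strongly confined to $\Gamma_{c/2}$ by \eqref{e:dist}. The symplectic group is connected, and it follows that $U_M\in\mathfrak D$ for every $M$.

Let $B$ be banded. Up to terms that become compact after compression by $\V$, it is a finite sum of operators
$$
 B'=\sum_{j\ge r}\chi_{2^jY}B\chi_{2^jX},
$$
where $X$ and $Y$ are cells, as small as we please, in a fixed compact subset of $\C^n\setminus\{0\}$, with $X\subset Z_0$ and $Y$ inside a single dyadic shell. The symplectic group acts transitively on nonzero vectors. By compactness, we can therefore take the cells so small that for each pair there is an $M$ with $X\times M^{-1}Y\subset\Gamma_{c/4}$. The kernel of $U_M^*\V^*B'\V$ is $\ip{B'\V k_a}{\V U_Mk_b}$. Repeat the proof of Lemma~\ref{lem:cut}(i) with balls about $a$ and $Mb$, using \eqref{e:meta}. It shows that this operator is strongly confined to $\Gamma_{c/2}$, and so belongs to $\mathfrak D$. Hence $\V^*B'\V\in\mathfrak D$, and $\mathfrak A\subset\mathfrak D$.
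\end{proof}

\end{document}
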